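\documentclass[preprint,amssymb,aps]{revtex4}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{The inclusive decay $Z\to\chi_c(\chi_b)+X$ at
next-to-next-to-double-logarithmic accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prompt widths $\Gamma_J=\Gamma(Z\to\chi_{QJ}+X)$, $Q=c,b$, are known in
nonrelativistic QCD through order $\alpha_s^2$, where gluon fragmentation first
appears. We derive all terms $\alpha_s^{n+1}L^{2n}$, $\alpha_s^{n+1}L^{2n-1}$
and $\alpha_s^{n+1}L^{2n-2}$, with $L=\ln(m_Z^2/4m_Q^2)$, for every $n$. Earlier
analytic resummation of quarkonium production in $Z$ decay covered only the
first of these towers. We also integrate the order-$\alpha_s^3$ color-singlet
channel $Z\to q\bar q g+Q\bar Q[^3P_J^{[1]}]$ in closed form at leading power.
It is negative and comparable to the color-octet term, whose dependence on the
NRQCD scale it cancels. The differences $\Gamma_1/3-\Gamma_0$ and
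$\Gamma_1/3-\Gamma_2/5$ do not involve the octet matrix element, and for them we
obtain the fourth tower as well. For $\chi_c$, the new terms reverse the sign of
the first difference and enlarge the second by a factor of about four.
\end{abstract}

\maketitle

\section{Introduction}

Nonrelativistic QCD (NRQCD) \cite{BBL} writes a quarkonium production rate as a
sum of short-distance coefficients times long-distance matrix elements (LDMEs).
The mesons $\chi_{QJ}$ test this picture economically. At lowest order in the
velocity only the color-singlet (CS) state $^3P_J^{[1]}$ and the color-octet
(CO) state $^3S_1^{[8]}$ contribute, so two LDMEs describe all three spins. They
have been fitted to hadroproduction data \cite{MWC,BLLR}, and $Z$ decay offers
an independent test without initial-state hadrons.

Sun and Zhang \cite{SZ} computed $\Gamma_J=\Gamma(Z\to\chi_{QJ}+X)$ through order
$\alpha_s^2$. To our knowledge this is still the most accurate prediction. Their
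CO term is dominated by $Z\to q\bar qg^*$ with $g^*\to Q\bar Q[^3S_1^{[8]}]$
\cite{CKY}. This process enters their calculation at tree level and grows like
$L^2$, where $L=\ln(m_Z^2/4m_Q^2)$. Each further power of $\alpha_s$ brings two
more logarithms. Gluon fragmentation into the CS state starts at order
$\alpha_s^3$ and is not included. We call the terms $\alpha_s^{n+1}L^{2n-k}$ with
$k=0,1,2,3$ double-logarithmic (DL), NDL, NNDL and N$^3$DL.

Several related resummations exist. Evolution effects in $Z$ decay to charmonium
were studied in Ref.~\cite{ELV}. Boyd, Leibovich and Rothstein \cite{BLR} summed
the leading logarithms of the $J/\psi$ spectrum at small and at large energy and
interpolated between the two. The rate of secondary open heavy flavor has been
summed to NDL \cite{open}, and subjet multiplicities to NNDL \cite{Lund}. The
energy dependence of light-hadron multiplicities is known to higher orders
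\cite{Vogt,BKK}. Chang \emph{et al.} \cite{CCSZ} formulated it as a mixing of
DGLAP and BFKL operators, and Wang \cite{Wang} has carried the growth rate to the
fourth subleading order. In that approach three integration constants are
nonperturbative and remain free.

For a quarkonium these constants can be expressed through the LDMEs. We do so
here and obtain:
\begin{enumerate}
\item the coefficients of $L^4$, $L^3$ and $L^2$ in $\Gamma_J$ at order
$\alpha_s^3$, Eq.~(\ref{NNLO});
\item the CS gluon-fragmentation width in closed form, Eq.~(\ref{CSLP});
\item the absolute widths at NNDL accuracy to all orders, and their
spin-dependent parts at N$^3$DL, Eq.~(\ref{main}).
\end{enumerate}
This is not a complete order-$\alpha_s^3$ calculation. One CO constant in the
coefficient of $\alpha_s^3L$ remains undetermined, as does the full term without
logarithms.

Section II contains the derivation, Sec.~III the numerical consequences, and
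Sec.~IV a summary.

\section{Calculation Formalism}

By NRQCD factorization and spin symmetry, $\Gamma_J$ is linear in
\begin{equation}
O_8=\langle\mathcal O^{\chi_{Q0}}(^3S_1^{[8]})\rangle,\qquad
O_1=\frac{\langle\mathcal O^{\chi_{Q0}}(^3P_0^{[1]})\rangle}{2N_c}
=\frac{3|R_P'(0)|^2}{4\pi}.
\end{equation}
The operators are normalized as in Ref.~\cite{BBL}, and $O_8$ is defined in the
$\overline{\rm MS}$ scheme at the scale $\mu_\Lambda$. We set $M=2m_Q$ and
\begin{equation}
p_8=\frac{\pi\alpha_s(M)O_8}{24m_Q^3},\qquad
p_1=\frac{4\alpha_s^2(M)O_1}{27m_Q^5},\qquad
\frac{dp_8}{d\ln\mu_\Lambda}=p_1 .
\label{p}
\end{equation}
The last relation is the one-loop evolution of $O_8$ \cite{BBL}. Since
$O_1\sim m_Q^2O_8$, $p_1$ counts as one order higher than $p_8$.

We let the mass $W$ of the decaying boson vary and put $t=\ln(W^2/M^2)$, so that
$t=L$ at $W=m_Z$. A dot denotes $d/dt$. The couplings are $a=\alpha_s(M)/2\pi$
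and $\bar a=\alpha_s(W)/2\pi=a-\beta_0a^2t+\dots$, with
$\beta_0=(11C_A-2n_f)/6$ and $n_f=5$. Both $m_c$ and $m_b$ count as being of
order $M$, and powers of $M/W$ are dropped unless stated otherwise.

Let $R_q(t)$ be half the mean number of $\chi_{QJ}$ mesons per hadronic decay of
a quark current, averaged over flavors. Let $R_g(t)$ be the same quantity for a
scalar gluonic source, which we need only as an auxiliary. We use three standard
factorization statements, which we do not rederive.

(a) Weight each meson with $z^\omega$, where $z=2E/W$. The weighted rate is
regular at $\omega=0$, because $z\ge2M/W$. Near this point it is the sum of a
collinear region ($E\sim W$) and a soft region ($E\sim M$), each defined by
analytic continuation in $\omega$:
\begin{equation}
R_i(\omega,t)=\big[(1+\bar a\,c+\dots)D(t)\big]_i+e^{-\omega t/2}S_i(\omega,t),
\qquad \dot D=(\bar aP+\bar a^2P^{(1)}+\dots)D .
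\label{regions}
\end{equation}
Here $D=(D_q,D_g)$ holds the moments of the $\overline{\rm MS}$ fragmentation
functions, and $D(0)=D^{(0)}+aD^{(1)}+\dots$

(b) A soft meson is radiated eikonally by the color dipoles of the harder
partons. Let $F(\xi)$ be its weighted rate from a dipole of opening angle
$\theta$, with $\xi=\sin^2(\theta/2)$. Gluons with energies between $M$ and $W$
change the rate from the primary dipole according to \cite{MM}
\begin{equation}
\dot F(1)=aC_A\int_0^1d\xi\left[\frac{F(\xi)}{\xi}
+\frac{F(\xi)-F(1)}{1-\xi}\right].
\label{MM}
\end{equation}
We use a single iteration, which is exact in $N_c$.

(c) At $\omega=0$ the mean multiplicity has the form $H(\bar a)\cdot C(t)$,
where $C$ has three components and $\dot C=\gamma(\bar a)C$
\cite{CCSZ,Wang}. The vector $H$ and the matrix $\gamma$ are power series in
$\bar a$ and do not depend on the observed particle. Operators with more than
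two color charges contribute only beyond our accuracy \cite{Wang}.

In our matrices the index pair $ij$ means $i\to j$. With
$\nu=n_f(2C_F-C_A)$, the timelike splitting functions \cite{split} have the
expansions
\begin{align}
P_{qq}&=C_F\Big(\frac54-2\zeta_2\Big)\omega+\dots,&
P_{qg}&=C_F\Big(\frac2\omega-\frac32+\frac74\omega\Big)+\dots,\nonumber\\
P_{gq}&=n_f\Big(\frac23-\frac{13}{18}\omega\Big)+\dots,&
P_{gg}&=\frac{2C_A}\omega+\beta_0-\frac{11}3C_A
+C_A\Big(\frac{67}{18}-2\zeta_2\Big)\omega+\dots,
\label{P0}
\end{align}
and, up to regular terms,
\begin{align}
P^{(1)}_{qq}&=-\frac{20n_fC_F}{9\omega},\qquad
P^{(1)}_{qg}=C_FC_A\Big(-\frac8{\omega^3}+\frac6{\omega^2}
+\frac{17}{9\omega}\Big),\nonumber\\
P^{(1)}_{gg}&=-\frac{8C_A^2}{\omega^3}+\frac{22C_A^2-4\nu}{3\omega^2}
+\frac{23\nu}{9\omega}.
\label{P1}
\end{align}
For the quark current $c_{qg}(z)=C_F\,p(z)\ln[z^2(1-z)]$, with
$p(z)=[1+(1-z)^2]/z$ \cite{NW}. The moments, up to $O(\omega)$, are
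\begin{equation}
c_{qq}=0,\qquad c_{qg}=C_F\Big(-\frac4{\omega^2}+\frac{19}4-2\zeta_2\Big),\qquad
c_{gq}=0,\qquad c_{gg}=-\frac{4C_A}{\omega^2}.
\label{c}
\end{equation}
The first entry vanishes by quark-number conservation, since we normalize to the
full hadronic rate. The finite parts of the last two have been removed by adding
multiples of $\bar aR_q$ and $\bar aR_g$ to the auxiliary quantity $R_g$. This
preserves (a)--(c).

\subsection{$Z\to Q\bar Q[^3S_1^{[8]}]+X$}

In this subsection rates are given in units of $(2J+1)p_8$, so that
$D^{(0)}=(0,1)$. The next terms are \cite{octet,ZMMC}
\begin{align}
D_q^{(1)}(z)&=-C_F\,[\,p(z)\ln(1-z)+2z\,],\nonumber\\
D_g^{(1)}(z)&=\Big[\frac{13}3\beta_0+\frac4{N_c}
+N_c\Big(\frac{16}3\ln2-\frac{\pi^2}3\Big)\Big]\delta(1-z)-P_{gg}(z)\nonumber\\
&\quad+\frac{2N_c(1-z)}z
-\frac{4N_c(1-z+z^2)^2}{z}\Big[\frac{\ln(1-z)}{1-z}\Big]_+ .
\end{align}
Both are integrable at $z=0$. For a heavy primary quark $D_q^{(1)}$ is different
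but still integrable. This changes only the constant in the first-order rate,
which we restore in Sec.~II\,C.

We denote the integral of $D_g^{(1)}$ by $\delta$. The formula above gives
$\frac{10}3\beta_0+\frac4{N_c}+N_c(\frac{\pi^2}3+\frac{16}3\ln2-\frac{52}9)$.
Quark loops enter only through the gluon self-energy at $q^2=M^2$. Keeping their
masses, we have for $N_c=3$
\begin{equation}
\delta=\frac73+\pi^2+16\ln2
+4\sum_f\int_0^1dx\,x(1-x)\ln\Big|\frac{m_f^2}{M^2}-x(1-x)\Big| .
\label{delta}
\end{equation}
A massless flavor contributes $-10/9$, and the flavor $Q$ contributes
$-16/9-\frac43\ln2$.

\emph{Soft region.} The eikonal rate for a vector of mass $M$ is
$aC_i\,d\eta\,dm_T^2/m_T^2$ per jet. Here $\eta$ and $m_T\ge M$ are its rapidity
and transverse mass with respect to the dipole, $C_q=C_F$ and $C_g=C_A$. Its
energy in the rest frame of the source is
\[
E=\xi^{-1/2}m_T(\cosh\eta-\lambda\cos\phi),\qquad
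\lambda^2=(1-\xi)(1-M^2/m_T^2).
\]
Hence $S_i=aC_iF(1)+O(a^2)$, with
\begin{equation}
F(\xi)=\xi^{-\omega/2}\int_{M^2}^\infty\frac{dm_T^2}{m_T^2}
\Big(\frac{m_T}M\Big)^{\omega}\int d\eta\int\frac{d\phi}{2\pi}
(2\cosh\eta-2\lambda\cos\phi)^\omega .
\end{equation}
At $\xi=1$ the integrals factorize:
\begin{equation}
F(1)\equiv\sigma=-\frac{\Gamma(-\omega/2)^2}{\omega\,\Gamma(-\omega)}
=\frac4{\omega^2}-\zeta_2+O(\omega).
\end{equation}
The poles in Eq.~(\ref{regions}) now cancel at first order. Writing
$R_i=\sum_na^nR_i^{(n)}$ at $\omega=0$, we find
\begin{equation}
R_q^{(1)}=C_F\Big(\frac{t^2}2-\frac{3t}2+\frac52-\zeta_2\Big),\qquad
R_g^{(1)}=\frac{C_A}2t^2+\Big(\beta_0-\frac{11}3C_A\Big)t+\delta-C_A\zeta_2 .
\label{first}
\end{equation}
The first expression is the large-$t$ limit of the known width \cite{CKY}.

For general $\xi$, expanding in $\lambda$ and integrating term by term gives
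\[
\int d\eta\int\frac{d\phi}{2\pi}\ln\Big(1-\frac{\lambda\cos\phi}{\cosh\eta}\Big)
=-\sum_{n\ge1}\frac{\lambda^{2n}}{2n^2}=-\frac12{\rm Li}_2(\lambda^2).
\]
The $\lambda$ dependence of the angular integral is thus of order $\omega$. It
survives only when multiplied by the pole $-2/\omega$ of the $m_T$ integral. That
pole comes from $m_T\to\infty$, where $\lambda^2=1-\xi$. Therefore
\begin{equation}
F(\xi)=\xi^{-\omega/2}\big[\sigma+{\rm Li}_2(1-\xi)+O(\omega)\big].
\end{equation}
Write the second-order soft term as $a^2(B_1t+B_0)$. The only pole of the
integral in Eq.~(\ref{MM}) comes from $\xi\to0$, so
\begin{equation}
B_1=C_iC_A\Big[-\frac2\omega(\sigma+\zeta_2)+\frac\omega2\zeta_2\sigma+O(1)\Big]
=C_iC_A\Big[-\frac8{\omega^3}+\frac{2\zeta_2}\omega+O(1)\Big].
\label{B1}
\end{equation}

\emph{Second order.} Equation~(\ref{regions}) gives
\begin{align}
R^{(2)}&=\tfrac12A_2t^2+A_1t+A_0+e^{-\omega t/2}(B_1t+B_0),\nonumber\\
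A_2&=(P^2-\beta_0P)D^{(0)},\qquad
A_1=(P^{(1)}+cP-\beta_0c)D^{(0)}+PD^{(1)} .
\label{A}
\end{align}
The two-loop constants $A_0$ and $B_0$ need not be computed. The first
$t$ derivative at $t=0$ must be finite as $\omega\to0$, which requires
$\omega B_0/2=A_1+B_1+O(1)$. We insert this in the next three derivatives. At
$t=0$ and $\omega\to0$ they become
\begin{equation}
\partial_t^2R^{(2)}=A_2+\frac\omega2(A_1-B_1),\quad
\partial_t^3R^{(2)}=\frac{\omega^2}4(2B_1-A_1),\quad
\partial_t^4R^{(2)}=\frac{\omega^3}8(A_1-3B_1).
\label{limit}
\end{equation}
Higher derivatives vanish. Only the poles of $A_1$ and $B_1$ enter.

For the quark current, Eqs.~(\ref{P0})--(\ref{c}) give
\begin{align}
\frac{A_2}{C_F}&=C_A\Big(\frac4{\omega^2}-\frac{31}{3\omega}+\frac{148}9
-4\zeta_2\Big)+C_F\Big(\frac52-4\zeta_2\Big)+O(\omega),\nonumber\\
\frac{A_1}{C_F}&=C_A\Big(-\frac{16}{\omega^3}+\frac{62}{3\omega^2}
+\frac{4\zeta_2-7/2}\omega\Big)+\frac{2\delta}\omega+O(1).
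\end{align}
For the gluonic source,
\begin{align}
A_2&=C_A^2\Big(\frac4{\omega^2}-\frac{11}\omega+\frac{389}{18}-8\zeta_2\Big)
+\nu\Big(\frac2{3\omega}-\frac{11}9\Big)+O(\omega),\nonumber\\
A_1&=C_A^2\Big(-\frac{16}{\omega^3}+\frac{22}{\omega^2}
+\frac{8\zeta_2-134/9}\omega\Big)
+\nu\Big(\frac{23}{9\omega}-\frac4{3\omega^2}\Big)+\frac{2C_A\delta}\omega+O(1).
\end{align}
In both cases all poles cancel in Eq.~(\ref{limit}). This was not imposed and
checks the calculation. The results are
\begin{align}
R_q^{(2)}&=C_F\Big[\frac{C_A}{24}t^4-\frac{31C_A}{36}t^3+\frac\rho2t^2\Big]+O(t),
\label{second}\\
\rho&=\delta+C_F\Big(\frac52-4\zeta_2\Big)
+C_A\Big(\frac{529}{36}-3\zeta_2\Big)\simeq\delta+23.84,\nonumber\\
R_g^{(2)}&=\frac{C_A^2}{24}t^4+\frac{2\nu-33C_A^2}{36}t^3+\frac{\rho_g}2t^2+O(t),
\label{secondg}\\
\rho_g&=C_A\delta+C_A^2\Big(\frac{85}6-5\zeta_2\Big)+\frac\nu{18}.\nonumber
\end{align}

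\subsection{$Z\to Q\bar Q[^3P_J^{[1]}]+X$}

At order $\alpha_s^2$ the only leading-power CS channel is heavy-quark
fragmentation, $Q\to\chi_{QJ}+Q$. We call its total probability $q_J$. Since
$P_{qq}$ vanishes at $\omega=0$, this channel has no logarithm at order
$\alpha_s^3$ when it is written in terms of $\alpha_s(M)$.

The logarithms at order $\alpha_s^3$ come from $Z\to q\bar qg^*$ with
$g^*\to\chi_{QJ}+g$. The CS pair couples to two gluons, one of which is in the
final state. The second amplitude is therefore that of
$\gamma^*\to\chi_{QJ}\gamma$, up to a color factor. Its current is conserved.
After summing over the $\chi_{QJ}g$ states of invariant mass squared $s$, the
virtual gluon thus acts as a vector particle of mass $\sqrt s$. Such convolutions
have long been used for $J/\psi$ production \cite{HMS}. For massless $q$, with
$r=M^2/s$ and $x=M^2/W^2$,
\begin{equation}
\frac{\Gamma(Z\to q\bar qg\,\chi_{QJ})}{\Gamma(Z\to q\bar q)}
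=(2J+1)\,p_1aC_F\int_x^1dr\,w_J(r)\,\mathcal F(x/r).
\label{disp}
\end{equation}
For this gauge-invariant set of diagrams the formula is exact in $x$. The
emission function is \cite{CKY}
\begin{align}
\mathcal F(x)={}&(1+x)^2\big[\ln^2x-4\ln x\ln(1+x)-4{\rm Li}_2(-x)-2\zeta_2\big]
\nonumber\\
&+(3+4x+3x^2)\ln x+5(1-x^2).
\label{F}
\end{align}
The corresponding CO ratio at order $\alpha_s^2$ is
$(2J+1)p_8aC_F\mathcal F(x)$.

The weight $w_J\,dr$ is proportional to
$\sigma(e^+e^-\to\gamma^*\to\chi_{QJ}\gamma)\,ds$. This cross section is known
\cite{CLY}; see also Ref.~\cite{BY}. The residue at $r=1$ is fixed by
Eq.~(\ref{p}), because the soft-gluon divergence must be absorbed by $O_8$. For
$r<1$ we then have
\begin{equation}
w_0=\frac{(1-3r)^2}{4(1-r)},\qquad w_1=\frac{1+r}{2(1-r)},\qquad
w_2=\frac{1+3r+6r^2}{10(1-r)} .
\end{equation}
The $\overline{\rm MS}$ subtraction affects only the endpoint, so
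\begin{align}
w_J&=\frac1{(1-r)_+}+u_J(r)+d_J\,\delta(1-r),\nonumber\\
u_0&=-\tfrac34(1+3r),\qquad u_1=-\tfrac12,\qquad u_2=-\tfrac3{10}(3+2r).
\end{align}
Let $I_k^J=\int_0^1dr\,w_J\ln^kr$. Since
$\mathcal F(x)=\ln^2x+3\ln x+5-2\zeta_2+O(x\ln^2x)$, the channel contributes
\begin{equation}
R_q^{\rm CS}=(2J+1)\,p_1aC_F\Big[I_0^J\Big(\frac{t^2}2-\frac{3t}2+\frac52
-\zeta_2\Big)+I_1^J\Big(t-\frac32\Big)+\frac{I_2^J}2+O(xt^3)\Big].
\label{CSLP}
\end{equation}

It remains to fix $d_J$. By Eq.~(\ref{regions}), the coefficient of
$aC_Ft^2/2$ is the integral of the gluon fragmentation function. That function
is \cite{BY,BC,ZMMC}
\begin{equation}
D_g(z)=p_1\Big\{(2J+1)\Big[\ln\frac M{\mu_\Lambda}\,\delta(1-z)
+\frac z{(1-z)_+}\Big]+e_J\,\delta(1-z)+f_J(z)\Big\},
\end{equation}
with $e_J=\frac14,\frac38,\frac78$ and
\begin{align*}
f_0&=\tfrac18z(85-26z)+\tfrac94(5-3z)\ln(1-z),\qquad f_1=-\tfrac34z(1+4z),\\
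f_2&=\tfrac54z(11-4z)+9(2-z)\ln(1-z).
\end{align*}
The integrals of $f_J$ are $-\frac{47}{24},-\frac{11}8,-\frac{145}{24}$, and
those of $u_J$ are $-\frac{15}8,-\frac12,-\frac65$. All three spins give
$d_J=\ln(M/\mu_\Lambda)-5/6$, as spin symmetry requires of a soft-gluon term.
The remaining integrals are elementary:
\begin{equation}
\begin{array}{c|ccc}
 &J=0&J=1&J=2\\ \hline
I_0^J-\ln(M/\mu_\Lambda)\ &-65/24&-4/3&-61/30\\
I_1^J+\zeta_2&21/16&1/2&21/20\\
I_2^J-2\zeta_3&\ -33/16\ &\ -1\ &\ -39/20\
\end{array}
\label{I}
\end{equation}

The value of $I_1^0$ can be tested. A gluon emits a soft vector of mass
$\sqrt s$ with the distribution $(2C_Aa/z)\ln(\mu^2/s)$. At $\mu=M$ the
order-$\alpha_s^3$ fragmentation function for $J=0$ should therefore behave at
small $z$ as
\[
\frac{2C_Aa\,p_1I_1^0}{z}
=\frac{\alpha_s^3O_1}{3\pi m_Q^5}\,\frac{63-8\pi^2}{36z}.
\]
This is the $1/z$ term of the two-loop result, Eqs.~(3.11) and (3.13) of
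Ref.~\cite{ZMMC}.

Equations~(\ref{second}) and (\ref{CSLP}) give the order-$\alpha_s^3$ term of the
width, with $\Gamma_h=\Gamma(Z\to{\rm hadrons})$ factored out:
\begin{align}
\Gamma_J^{(3)}=(2J+1)\,\Gamma_hC_F\Big\{&p_8a^2\Big[\frac{C_A}{12}L^4
-\frac{31C_A}{18}L^3+\rho L^2+O(L)\Big]\nonumber\\
&+p_1a\big[I_0^J(L^2-3L)+2I_1^JL+O(1)\big]\Big\}.
\label{NNLO}
\end{align}
By Eq.~(\ref{p}), $p_8+p_1I_0^J$ is independent of $\mu_\Lambda$. The second
line thus cancels the $\mu_\Lambda$ dependence of the dominant
order-$\alpha_s^2$ term.

\subsection{Summation to all orders}

Write $R=R_q$ and define
\begin{equation}
X=\frac{\dot R}{C_F\bar a},\qquad G=\dot X .
\end{equation}
By (c), the quantities $R$, $X$, $G$, $\dot G$ and $R_g$ are linear in $C$, with
coefficients that depend only on $\bar a$. We determine the relations among them
from three particular solutions.

The first solution is the CO rate. Equations~(\ref{first}) and (\ref{second})
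give
\begin{equation}
X=t-\frac32+a\Big[\frac{C_A}6t^3+\Big(\beta_0-\frac{31C_A}{12}\Big)t^2
+\Big(\rho-\frac32\beta_0\Big)t+{\rm const}\Big]+O(a^2).
\label{X}
\end{equation}
The second is the derivative of the first with respect to $\ln M^2$, at fixed $W$
and fixed mass ratios. It is a solution because $H$ and $\gamma$ do not contain
$M$.

The third is the number of quarks plus antiquarks when all $n_f$ flavors have
mass $M$. Here $D^{(0)}=(1,0)$, $D_g^{(1)}=0$ \cite{MN}, and $B_1=0$ because soft
production starts at order $a^2$. Equation~(\ref{A}) gives
$A_2=n_fC_F(\frac4{3\omega}-\frac{22}9)+O(\omega)$ and
$A_1=n_fC_F(-\frac8{3\omega^2}+\frac2{3\omega})+O(1)$. To the lowest nontrivial
order, therefore,
\begin{equation}
R=1+a^2n_fC_F\Big[\frac{t^3}9-\frac{19t^2}{18}+O(t)\Big],\quad
G=an_f\Big(\frac{2t}3-\frac{19}9\Big),\quad R_g=\frac23an_ft .
\label{quark}
\end{equation}
The two logarithms in $R$ agree with the known rate of heavy-pair radiation
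\cite{HJKT}.

At $t=0$ the vectors $(R,X,G)$ of the three solutions are $(0,-\frac32,1)$,
$(0,-1,0)$ and $(1,0,0)$, up to $O(a)$. Their matrix is invertible as a power
series in $a$. Since $M$ is arbitrary and $\bar a=a$ at $t=0$, it follows that
$\dot G$ and $R_g$ are linear in $(R,X,G)$ with coefficients that are power
series in $\bar a$. All three solutions have $\dot G=O(a)$ and $R_g=G+O(a)$.
Hence
\begin{align}
\dot G&=\bar a(v_XX+v_GG+v_RR)+k\,\bar a^2X+O(\bar a^2G,\bar a^2R,\bar a^3X),
\label{Gdot}\\
R_g&=G+\bar a(h_XX+h_GG+h_RR)+O(\bar a^2).
\label{Rg}
\end{align}
Comparing the terms of order $a$ with Eqs.~(\ref{first}), (\ref{X}) and
(\ref{quark}) gives
\begin{gather*}
v_X=C_A,\qquad v_R=-v_G=\tfrac23n_f,\\
h_X=\tfrac32C_A-\beta_0,\qquad h_G=\delta-\rho+C_A(\tfrac94-\zeta_2),\qquad
h_R=\tfrac{19}9n_f .
\end{gather*}
To find $k$, take the CO solution at order $a^2$. Differentiate
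Eq.~(\ref{Gdot}) once and Eq.~(\ref{Rg}) twice at $t=0$:
\begin{align*}
\ddot G^{(2)}&=k+C_A\rho-\tfrac23n_f(\beta_0-\tfrac{31}6C_A)-n_fC_F,\\
\rho_g&=\ddot G^{(2)}+C_Ah_G-\tfrac{31}6C_Ah_X+C_Fh_R .
\end{align*}
The constant $\delta$, which is specific to the CO pair, cancels as it must. We
obtain
\begin{gather}
\dot R=C_F\bar aX,\qquad \dot X=G,\qquad
\dot G=\bar a(C_A+k\bar a)X+\tfrac23n_f\bar a\,(R-G),
\label{ODE}\\
k=C_A^2\Big(\frac{367}{36}-4\zeta_2\Big)-\frac59n_fC_A-n_fC_F-\frac29n_f^2
\simeq11.98 .\nonumber
\end{gather}

This system recasts the known multiplicity evolution in variables whose initial
values we can read off. It passes two checks. First, Eqs.~(\ref{Rg}) and
(\ref{ODE}) reproduce the $t^4$ and $t^3$ terms of Eq.~(\ref{secondg}), which were
not used. Second, for $n_f=11C_A/2$ the coupling does not run at one loop, and
the largest exponent of the system is
\[
\gamma_0-\frac{11}6(1-f)\gamma_0^2
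+\Big(\frac{136+44f-363f^2}{72}-2\zeta_2\Big)\gamma_0^3,
\qquad \gamma_0^2=C_Aa,\quad f=\frac{C_F}{C_A}.
\]
This equals the anomalous dimension $P_{++}$ of Ref.~\cite{BKK} at the same
$n_f$.

We impose the initial conditions at $t_0=3/2$, where the lowest-order CO part of
$X$ vanishes, and write $a_0=\bar a(t_0)$. Equations~(\ref{first}), (\ref{CSLP})
and (\ref{X}) give, per spin state,
\begin{align}
G_J&=(1+\kappa a_0)\big[p_8(1+a\delta)+p_1I_0^J\big],\nonumber\\
X_J&=(1+\kappa a_0)\big[p_1I_1^J+a\,p_8x_8\big],\nonumber\\
R_J&=aC_F\big[(\tfrac{11}8-\zeta_2)(p_8+p_1I_0^J)+\tfrac12p_1I_2^J\big],
\label{init}
\end{align}
where
\[
\kappa=C_F\Big(\frac52-4\zeta_2\Big)+C_A\Big(\frac{581}{72}-3\zeta_2\Big)
+\frac32\beta_0\simeq9.71 .
\]
The number $x_8$ is the value of the square bracket in Eq.~(\ref{X}) at $t_0$.
It is independent of $J$, and we have not computed it. Extracting
$1+\kappa a_0$ as an overall factor is a choice that affects only terms beyond
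the accuracy claimed below.

Let $\Phi_R$, $\Phi_X$ and $\Phi_G$ be the values of $R(L)$ for the solutions of
Eq.~(\ref{ODE}) that start at $t_0$ from $(R,X,G)=(1,0,0)$, $(0,1,0)$ and
$(0,0,1)$. Our main result is
\begin{equation}
\boxed{\ \Gamma_J=2\Gamma_h\Big[(2J+1)\big(G_J\Phi_G+X_J\Phi_X+R_J\Phi_R\big)
+\frac{q_J}{n_f}(\Phi_R-1)\Big]+\Gamma_J^{\rm rem}\ }
\label{main}
\end{equation}
Here $\Gamma_J^{\rm rem}$ is the complete width through order $\alpha_s^2$ minus
$2(2J+1)\Gamma_hp_8aR_q^{(1)}(L)$. It contains heavy-quark fragmentation, the
effects of the primary quark masses, and the power corrections. At leading power
it has no logarithm. Differences between flavors do not evolve at one loop,
because $P_{qq}$ vanishes at $\omega=0$. The flavor average $q_J/n_f$ does
evolve, which gives the term with $\Phi_R-1$.

To establish the accuracy, count $t\sim a^{-1/2}$. An N$^k$DL term is then of
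relative order $a^{k/2}$. In units of $p_8$ we have $R,G\sim1$, $X\sim a^{-1/2}$
and $\dot G\sim a^{1/2}$, while $\Phi_R-1\sim a^{1/2}$. The following omissions
are each of relative order $a^{3/2}$ or smaller: the terms dropped in
Eq.~(\ref{Gdot}), the constant $x_8$, and the evolution of the CO part of
$\Gamma_J^{\rm rem}$. Further corrections to $G_J$ and $R_J$ are of relative
order $a^2$. Equation~(\ref{main}) thus contains every DL, NDL and NNDL term.

Now consider
\begin{equation}
\Delta_{10}=\frac{\Gamma_1}3-\Gamma_0,\qquad
\Delta_{12}=\frac{\Gamma_1}3-\frac{\Gamma_2}5 .
\end{equation}
Everything proportional to $O_8$ cancels. What remains starts at relative order
$a$, and its initial values are complete through relative order $a^{3/2}$ because
$I_1^J$ is known. For these differences Eq.~(\ref{main}) is therefore accurate to
N$^3$DL.

As an example, one more iteration of Eq.~(\ref{ODE}) gives the CO rate at order
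$\alpha_s^4$. For $N_c=3$ and $n_f=5$,
\begin{equation}
R_q^{(3)}=C_F\Big[\frac{t^6}{80}-\frac{353}{432}t^5
+\Big(\frac\rho8+\frac k{24}+\frac{145}{108}+\frac{713}{96}\Big)t^4+O(t^3)\Big].
\end{equation}

\section{Numerical results and discussions}

We adopt the parameters of Ref.~\cite{SZ}: $m_c=1.5$~GeV, $m_b=4.9$~GeV,
$\mu_\Lambda=m_Q$, and $|R_P'(0)|^2=0.075$ and $1.417~{\rm GeV}^5$. With
$\hat O=O_8/(10^{-3}~{\rm GeV}^3)$, their CO inputs are $\hat O=2.15$ for $\chi_c$
and $9.40$ for $\chi_b$. We use $\Gamma_Z=2.495$~GeV, $\Gamma_h=1.744$~GeV, charm
and bottom fractions $0.172$ and $0.216$, and two-loop five-flavor running from
$\alpha_s(m_Z)=0.118$.

All numbers below are hand evaluations of the preceding formulas. For
Table~\ref{inputs}, $1/\bar a$ was interpolated linearly between $t_0$ and $L$,
and Eq.~(\ref{ODE}) was solved as a Taylor series in $\ln(a_0/\bar a)$.

\begin{table}[htb]
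\caption{Ingredients of Eq.~(\ref{main}).}
\label{inputs}
\begin{tabular}{cccccccc}
\hline
 &$L$&$2\pi a$&$2\pi a_0$&$\delta$&$\Phi_G$&$\Phi_X$&$\Phi_R$\\ \hline
$\chi_c$\ &\ 6.829\ &\ 0.248\ &\ 0.199\ &\ 17.9\ &\ 0.430\ &\ 0.239\ &\ 1.065\\
$\chi_b$\ &4.461&0.179&0.152&16.1&0.1165&0.0925&1.009\\ \hline
\end{tabular}
\end{table}

One discrepancy appears already at order $\alpha_s^2$. Summed over $u,d,s$,
Eq.~(\ref{F}) gives CO widths of $32.5$~keV for $\chi_{c0}$ and $0.66$~keV for
$\chi_{b0}$. The corresponding entries of Ref.~\cite{SZ} at $\mu_r=2m_Q$ are
$10.9$ and $0.225$~keV for $J=0$, but $32.6$ and $0.674$~keV for $J=1$. Their CO
columns thus appear to correspond to one third of the quoted $O_8$ in the
normalization of Refs.~\cite{BBL,CKY}. We keep that normalization. The factor
does not affect $\Delta_{10}$ or $\Delta_{12}$.

We take $q_J$ and the CS part of $\Gamma_J^{\rm rem}$ from the CS columns of
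Ref.~\cite{SZ} at $\mu_r=2m_Q$. Judging from their rescaled CO columns, the CO
part of $\Gamma_J^{\rm rem}$ is below $10\%$ of the order-$\alpha_s^2$ CO width.
We omit it from the numbers.

We estimate missing orders in two ways. First, we take $\mu=M/2$, $M$ and $2M$,
rescaling the CS terms in proportion to $\alpha_s^2(\mu)$ and the CO term in
proportion to
$\alpha_s(\mu)\{1+\frac{\alpha_s(\mu)}{2\pi}[\delta+\beta_0\ln(\mu^2/M^2)]\}$.
Second, we vary $x_8$ by $\pm10$ around zero. This range is a guess based on the
size of $\kappa$. Neither estimate covers the masses, the LDMEs or relativistic
corrections. The results are collected in Table~\ref{widths}.

\begin{table}[htb]
\caption{Prompt widths in keV. The entries of Ref.~\cite{SZ} are as published,
for central masses and $2m_Q\le\mu_r\le m_Z$. Negative entries signal a failure
of the truncated series for that value of $\hat O$.}
\label{widths}
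\begin{tabular}{cccccc}
\hline
 &\ $\hat O$\ &\ Ref.~\cite{SZ}\ &\ Eq.~(\ref{main})\ &\ scale range\ &
\ $x_8=\pm10$\\ \hline
$\chi_{c0}$&2.15&7.5 to 35&$-2$&$-34$ to 10&$\pm9$\\
$\chi_{c1}$&2.15&15 to 72&77&40 to 86&$\pm27$\\
$\chi_{c2}$&2.15&20 to 93&10&$-135$ to 65&$\pm45$\\ \hline
$\chi_{c0}$&3.6& &44&24 to 48&$\pm15$\\
$\chi_{c1}$&3.6& &215&200 to 215&$\pm45$\\
$\chi_{c2}$&3.6& &240&155 to 256&$\pm75$\\ \hline
$\chi_{b0}$&9.40&0.39 to 0.89&1.25&1.1 to 1.4&$\pm0.2$\\
$\chi_{b1}$&9.40&0.74 to 1.68&3.4&3.2 to 3.7&$\pm0.6$\\
$\chi_{b2}$&9.40&0.92 to 2.08&4.5&4.4 to 4.5&$\pm1.1$\\ \hline
\end{tabular}
\end{table}

\subsection{Phenomenological results for $\chi_c$}

For $J=0,1,2$, Eq.~(\ref{main}) gives, in keV,
\begin{equation}
\Gamma_J=(2J+1)\big[31.7\,(1+0.013x_8)\,\hat O-(89.9,\ 50.2,\ 68.1)\big]
+(19.5,\ 22.6,\ 9.2).
\label{charm}
\end{equation}
The square bracket is the gluon-fragmentation contribution, and its negative
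part is the CS channel of Sec.~II\,B. The differences that do not depend on $O_8$
are
\begin{equation}
\Delta_{10}\simeq+28~{\rm keV},\qquad \Delta_{12}\simeq24~{\rm keV}.
\end{equation}
At $\mu_r=2m_c$, Ref.~\cite{SZ} gives $-11$ and $5.3$~keV. The old and new values
share the factor $\alpha_s^2(\mu)|R_P'(0)|^2$, so our scale variation does not
change their ratios. Corrections of relative order $\alpha_s$ can change them.

For $\hat O=2.15$ the CS term cancels the CO term for $J=2$ and exceeds it for
$J=0$. The large ratio $\Gamma_2/\Gamma_0\simeq2.7$ of Ref.~\cite{SZ} is
therefore not stable under the next order. For $x_8=0$ the bracket in
Eq.~(\ref{charm}) is positive for all spins only if $\hat O>2.8$. This threshold
moves between $2.3$ and $3.8$ with the scale, so it is an indication and not a
bound. Table~\ref{widths} also shows $\hat O=3.6$, the central value of a recent
fit \cite{BLLR}. We use it only as an illustration, at $\mu_\Lambda=m_c$.

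With the radiative branching fractions used in Ref.~\cite{SZ} and $x_8=0$, the
feeddown is
\begin{equation}
{\rm Br}(Z\to J/\psi+X)\big|_{\chi_c}\simeq(2.5\,\hat O-4.3)\times10^{-5}.
\end{equation}

\subsection{Phenomenological results for $\chi_b$}

In the same notation,
\begin{equation}
\Gamma_J=(2J+1)\big[0.138\,(1+0.016x_8)\,\hat O-(0.594,\ 0.375,\ 0.471)\big]
+(0.55,\ 0.64,\ 0.35).
\end{equation}
For $\hat O=9.40$ the cancellation is moderate. The branching ratios are about
$0.5$, $1.4$ and $1.8\times10^{-6}$, and the feeddown to $\Upsilon(1S)$ is about
$0.8\times10^{-6}$. The scale variation is at most about $11\%$, and the variation
of $x_8$ gives $17$--$24\%$. At order $\alpha_s^2$ the choice between $2m_b$ and
$m_Z$ as the scale changed the widths by a factor of $2.3$. The resummation
removes that ambiguity.

The two differences are $\Delta_{10}\simeq-0.11$~keV and
$\Delta_{12}\simeq0.24$~keV, compared with $-0.33$ and $0.14$~keV in
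Ref.~\cite{SZ}.

\section{Summary}

We have extended the NRQCD prediction for $Z\to\chi_{QJ}+X$ from order
$\alpha_s^2$ to NNDL accuracy at all orders. The cancellation of poles between
the soft and collinear regions fixes the three leading logarithms at order
$\alpha_s^3$. These logarithms supply the initial values of a three-component
evolution equation. The CS gluon-fragmentation channel is obtained in closed form
and determines the spin dependence to N$^3$DL. It changes the pattern of the
$\chi_c$ widths qualitatively, and it makes the $\chi_{c0}$ and $\chi_{c2}$ widths
very sensitive to the CO matrix element.

The only logarithmic coefficient still missing at order $\alpha_s^3$ is $x_8$. By
Eq.~(\ref{A}) it requires the simple pole of $A_0$. The recent two-loop CO gluon
fragmentation function \cite{FJS} is a natural starting point for computing it.

\begin{thebibliography}{99}
\bibitem{BBL} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage,
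Phys.\ Rev.\ D {\bf 51} (1995) 1125; {\bf 55} (1997) 5853(E).
\bibitem{MWC} Y.~Q.~Ma, K.~Wang and K.~T.~Chao,
Phys.\ Rev.\ D {\bf 83} (2011) 111503.
\bibitem{BLLR} V.~Bertone, J.-P.~Lansberg, K.~Lynch and T.~R.~Rabemananjara,
arXiv:2610.02096.
\bibitem{SZ} Z.~Sun and H.~F.~Zhang, Next-to-leading-order QCD corrections to the
decay of $Z$ boson into $\chi_c(\chi_b)$, arXiv:1809.02426.
\bibitem{CKY} K.~Cheung, W.~Y.~Keung and T.~C.~Yuan,
Phys.\ Rev.\ Lett.\ {\bf 76} (1996) 877;
P.~Cho, Phys.\ Lett.\ B {\bf 368} (1996) 171.
\bibitem{ELV} P.~Ernstr\"om, L.~L\"onnblad and M.~V\"anttinen,
Z.\ Phys.\ C {\bf 76} (1997) 515.
\bibitem{BLR} C.~G.~Boyd, A.~K.~Leibovich and I.~Z.~Rothstein,
Phys.\ Rev.\ D {\bf 59} (1999) 054016, hep-ph/9810364.
\bibitem{open} A.~H.~Mueller and P.~Nason, Phys.\ Lett.\ B {\bf 157} (1985) 226;
M.~H.~Seymour, Nucl.\ Phys.\ B {\bf 436} (1995) 163.
\bibitem{Lund} R.~Medves, A.~Soto-Ontoso and G.~Soyez, arXiv:2205.02861.
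\bibitem{Vogt} A.~Vogt, arXiv:1108.2993;
C.~H.~Kom, A.~Vogt and K.~Yeats, arXiv:1207.5631.
\bibitem{BKK} P.~Bolzoni, B.~A.~Kniehl and A.~V.~Kotikov,
Nucl.\ Phys.\ B {\bf 875} (2013) 18, arXiv:1305.6017.
\bibitem{CCSZ} C.-H.~Chang, H.~Chen, D.~Simmons-Duffin and H.~X.~Zhu,
arXiv:2506.06431.
\bibitem{Wang} Z.~Wang, arXiv:2612.50861; see also arXiv:2612.44706.
\bibitem{MM} G.~Marchesini and A.~H.~Mueller,
Phys.\ Lett.\ B {\bf 575} (2003) 37.
\bibitem{split} W.~Furmanski and R.~Petronzio,
Phys.\ Lett.\ B {\bf 97} (1980) 437; A.~Mitov and S.~Moch, hep-ph/0604160.
\bibitem{NW} P.~Nason and B.~R.~Webber, Nucl.\ Phys.\ B {\bf 421} (1994) 473.
\bibitem{octet} E.~Braaten and J.~Lee, Nucl.\ Phys.\ B {\bf 586} (2000) 427;
Y.~Q.~Ma, J.~W.~Qiu and H.~Zhang, Phys.\ Rev.\ D {\bf 89} (2014) 094029.
\bibitem{ZMMC} P.~Zhang, C.~Meng, Y.~Q.~Ma and K.~T.~Chao,
JHEP {\bf 08} (2021) 111, arXiv:2011.04905.
\bibitem{HMS} K.~Hagiwara, A.~D.~Martin and W.~J.~Stirling,
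Phys.\ Lett.\ B {\bf 267} (1991) 527.
\bibitem{CLY} H.~S.~Chung, J.~Lee and C.~Yu,
Phys.\ Rev.\ D {\bf 78} (2008) 074022.
\bibitem{BY} E.~Braaten and T.~C.~Yuan, Phys.\ Rev.\ D {\bf 50} (1994) 3176.
\bibitem{BC} E.~Braaten and Y.~Q.~Chen, Phys.\ Rev.\ D {\bf 55} (1997) 2693.
\bibitem{MN} B.~Mele and P.~Nason, Nucl.\ Phys.\ B {\bf 361} (1991) 626.
\bibitem{HJKT} A.~H.~Hoang, M.~Je\.zabek, J.~H.~K\"uhn and T.~Teubner,
Phys.\ Lett.\ B {\bf 338} (1994) 330.
\bibitem{FJS} F.~Feng, Y.~Jia and W.~L.~Sang, arXiv:2606.23594.
\end{thebibliography}

\end{document}
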